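\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\seq}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\title{A short proof of continuous stable regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the regularity lemma of Chavarria, Conant, and Pillay for $(k,\delta)$-stable functions $f\colon V\times W\to[0,1]$, in its full form with an arbitrary decay function. The argument consists of a rank defined directly from ladders, a greedy partition of $V$, and the pigeonhole principle. It also lowers the constant $5\delta+\epsilon$ to $\delta+\epsilon$, removes one of the two exceptional sets, and gives effective bounds.
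\end{abstract}

\maketitle

\section*{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} divides any finite graph into boundedly many pieces, so that most pairs of pieces look random. Malliaris and Shelah \cite{MaSh} showed that much more is true when the graph has no large half graph: one can then make \emph{every} pair nearly complete or nearly empty. Chavarria, Conant, and Pillay \cite{CCP} extended this to functions $f\colon V\times W\to[0,1]$ that are \textbf{$(k,\delta)$-stable}, meaning that no $k$ pairs $(a_i,b_i)\in V\times W$ satisfy $|f(a_i,b_j)-f(a_j,b_i)|\geq\delta$ for all $i<j$. In their theorem the error can be prescribed as an arbitrary function of the number of pieces.

The purpose of this paper is to give an elementary proof of that theorem. We obtain it in the following stronger form (see Theorem \ref{thm:main}).

\begin{alphatheorem}\label{thm:A}
Suppose $f\colon V\times W\to[0,1]$ is $(k,\delta)$-stable, with $V$ and $W$ finite. Fix $\epsilon>0$ and $\sigma\colon\N\to(0,1)$. Then there are partitions $V=V_0\cup V_1\cup\ldots\cup V_m$ and $W=W_1\cup\ldots\cup W_n$, with $m,n\leq O_{k,\epsilon,\sigma}(1)$, such that:
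\begin{enumerate}[\hspace{5pt}$\ast$]
\item $(V_i,W_j)$ is $(\delta+\epsilon;\sigma(mn))$-homogeneous for every $i\in[m]$ and $j\in[n]$, and
\item $|V_0|\leq\epsilon|V_1|$.
\end{enumerate}
\end{alphatheorem}

Informally, a pair is $(\rho;\gamma)$-homogeneous if $f$ is within $\rho$ of a constant on it, up to errors of proportion $\gamma$ (see Definition \ref{def:hom}). The original statement \cite[Theorem A]{CCP} has $5\delta+\epsilon$ in place of $\delta+\epsilon$, allows a second exceptional set $W_0$ with $|W_0|\leq\epsilon|W_1|$, and has an ineffective bound that may also depend on $\delta$. It follows from Theorem \ref{thm:A} by taking $W_0=\emptyset$.

Let us describe the earlier proofs. The one in \cite{CCP} builds on work of Malliaris and Pillay \cite{MaPi} for graphs. It passes to an ultraproduct in continuous logic, decomposes Keisler measures there using definability of types and Cantor--Bendixson ranks, and transfers the result back to finite sets. The closest work to ours is the finitary treatment by Conant and Terry \cite{CT1}. It has three stages: a theorem extracting ladders from binary trees, proved in \cite{CT2} with a Ramsey lemma for trees; partitions of both $V$ and $W$ into ``good'' sets; and a symmetry lemma showing that $f$ is almost constant on a pair of good sets. Their main theorems are stated for a fixed error rather than a decay function, and for a slightly different ladder. They achieve polynomial bounds, which we do not, and in the present normalization they reduce the coefficient of $\delta$ from $5$ to $2$. For graphs, a finitary proof with a decay function was given by Terry and Wolf \cite{TeWo}.

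Our proof needs no model theory, trees, Ramsey theory, or symmetry lemma, and it quotes no outside result. First, we give each $A\seq V$ a bounded rank and a function $h_A$ on $W$ that predicts the values of $f$ on $A$. For each $b\in W$, the points of $A$ at which the prediction $h_A(b)$ fails form a set of smaller rank. Second, we repeatedly split off large sets of this kind. A point can be split off only boundedly often, so at some stage almost nothing moves, and this stage gives the partition of $V$. Third, we sort the points of $W$ by their predicted values. This may create exponentially many pieces, but the decay function absorbs the loss. Thus the main argument is run on one side only, which is also why the constant improves.

Several ideas here have earlier sources. Good sets, and the use of a rank to find them, come from \cite{MaSh}. Our rank plays the role of Shelah's $2$-rank, or Littlestone dimension, and $h_A$ plays the role of the prediction in Littlestone's learning algorithm \cite{Lit}. Our way of lengthening a ladder is the one used to extract orders from trees, a subject begun by Shelah and Hodges \cite{Hod}; see \cite[Appendix B]{ALMM} for relations and \cite{AnBe,CT2} for functions. Indeed, Lemma \ref{lem:rank} is close in content to a bound of Anderson and Benedikt \cite{AnBe} on the height of trees, and what we contribute is a definition of rank that makes it quick to prove. Waiting for a quiet stage in a sequence of rapidly refining partitions is familiar from the strong regularity lemma \cite{AFKS}.

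The proof of Theorem \ref{thm:A} occupies Sections \ref{sec:rank} and \ref{sec:finite}. In Section \ref{sec:further}, which is not needed for it, we discuss definability of the pieces and use the same rank to recover the decomposition of Keisler measures from \cite[Theorem B]{CCP}.

\section{Stable functions}

We write $[n]=\{1,\ldots,n\}$. Throughout, $V$ and $W$ are nonempty sets and $f\colon V\times W\to[0,1]$ is a function. The parts of a partition are nonempty, except that a part with index $0$ may be empty. The next two definitions agree with \cite[Definitions 1.1 and 4.1]{CCP}, the second being specialized to counting measures.

\begin{definition}
A \textbf{$\delta$-ladder} of length $\ell$ is a sequence $(a_1,b_1),\ldots,(a_\ell,b_\ell)$ in $V\times W$, with repetitions allowed, such that
\[
|f(a_i,b_j)-f(a_j,b_i)|\geq\delta\quad\text{whenever } i<j.
\]
We call $f$ \textbf{$(k,\delta)$-stable} if it has no $\delta$-ladder of length $k$.
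\end{definition}

Note that a single pair is always a $\delta$-ladder, and that a $(k,\delta)$-stable function has no $\delta$-ladder of length greater than $k$ either.

\begin{definition}\label{def:hom}
Let $X\seq V$ and $Y\seq W$ be finite. The pair $(X,Y)$ is \textbf{$(\rho;\gamma)$-homogeneous} if there are $r,s\in[0,1]$ such that:
\begin{enumerate}[$(i)$]
\item for all but at most $\gamma|Y|$ points $b\in Y$, the inequality $|f(a,b)-r|\leq\rho$ fails for at most $\gamma|X|$ points $a\in X$, and
\item for all but at most $\gamma|X|$ points $a\in X$, the inequality $|f(a,b)-s|\leq\rho$ fails for at most $\gamma|Y|$ points $b\in Y$.
\end{enumerate}
\end{definition}

\section{A rank for stable functions}\label{sec:rank}

In this section $V$ and $W$ need not be finite. Assume that $f$ is $(k,\delta)$-stable, fix $\epsilon\in(0,1]$, and set
\[
L=\lceil 1/\epsilon\rceil,\qquad R=\{1/L,2/L,\ldots,1\},\qquad d=(L+1)^k.
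\]

\begin{lemma}\label{lem:rank}
One can assign to each nonempty $A\seq V$ an integer $\rk(A)\in[d]$ and a function $h_A\colon W\to R$ so that, writing
\[
A[b]=\{a\in A:|f(a,b)-h_A(b)|>\delta+\epsilon\},
\]
the following hold for all nonempty $A'\seq A$.
\begin{enumerate}[$(a)$]
\item $\rk(A')\leq\rk(A)$.
\item If $A'\seq A[b]$ for some $b\in W$, then $\rk(A')<\rk(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{block} is a triple $\beta=(u,r,B)$, with $u\in V$, $r\in R$, and $\emptyset\neq B\seq W$, such that $|f(u,b)-r|\leq\epsilon$ for all $b\in B$. A \emph{tiling} is a finite family of blocks whose sets $B$ partition $W$. Given any $u\in V$ and any nonempty $B\seq W$, we can \emph{split $B$ along $u$} into at most $L$ blocks $(u,r,B_r)$, by sorting the points $b\in B$ according to the least $r\in R$ with $f(u,b)\leq r$.

For a block $\beta=(u,r,B)$, let $\ell_A(\beta)$ be the greatest length of a $\delta$-ladder $(a_1,b_1),\ldots,(a_\ell,b_\ell)$ with
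\[
a_1=u,\qquad a_2,\ldots,a_\ell\in A,\qquad b_1,\ldots,b_\ell\in B.
\]
Then $1\leq\ell_A(\beta)\leq k-1$. Define
\[
\rk(A)=\min_{\mathcal T}\sum_{\beta\in\mathcal T}(L+1)^{\ell_A(\beta)},
\]
where $\mathcal T$ ranges over all tilings. Splitting $W$ along any point of $V$ shows that $\rk(A)\leq L(L+1)^{k-1}\leq d$. Part $(a)$ holds because $\ell_{A'}(\beta)\leq\ell_A(\beta)$ for every block $\beta$. For each $A$, fix a tiling $\mathcal T_A$ attaining the minimum, and let $h_A$ take the value $r$ on $B$ for each $(u,r,B)\in\mathcal T_A$.

For $(b)$, suppose $A'\seq A[b]$, and let $\beta=(u,r,B)$ be the block of $\mathcal T_A$ with $b\in B$. Choose $u'\in A'$ and split $B$ along $u'$. Let $\beta'$ be one of the resulting blocks, and let $(a_1,b_1),\ldots,(a_\ell,b_\ell)$ be a ladder witnessing $\ell=\ell_{A'}(\beta')$. Every $a_i$, including $a_1=u'$, lies in $A[b]$, and every $b_i$ lies in $B$. Hence
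\[
|f(u,b_i)-f(a_i,b)|\geq|f(a_i,b)-r|-|f(u,b_i)-r|>\delta\quad\text{for all } i\in[\ell].
\]
So $(u,b),(a_1,b_1),\ldots,(a_\ell,b_\ell)$ is a $\delta$-ladder, which shows that $\ell_{A'}(\beta')\leq\ell_A(\beta)-1$.

Now replace $\beta$ in $\mathcal T_A$ by the new blocks, and compute the sum for $A'$. The new blocks contribute at most $L(L+1)^{\ell_A(\beta)-1}<(L+1)^{\ell_A(\beta)}$, and each other block contributes no more than it did for $A$. Therefore $\rk(A')<\rk(A)$.
\end{proof}

\section{Stable regularity for functions on finite sets}\label{sec:finite}

We keep the notation of Section \ref{sec:rank}, and now assume that $V$ and $W$ are finite.

\subsection{Partitioning one side}

The next lemma divides almost all of $V$ into good sets, that is, sets on which every function $f(\cdot,b)$ is nearly constant.

\begin{lemma}\label{lem:good}
Let $\tau\colon\{1,2,\ldots\}\to(0,1)$ be nonincreasing. Then there are a partition $V=V_0\cup V_1\cup\ldots\cup V_m$, with $1\leq m\leq O_{k,\epsilon,\tau}(1)$ and $|V_0|\leq\epsilon|V_1|$, and functions $h_1,\ldots,h_m\colon W\to R$, such that for all $i\in[m]$ and $b\in W$,
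\[
|\{a\in V_i:|f(a,b)-h_i(b)|>\delta+\epsilon\}|\leq\tau(m)|V_i|.
\]
\end{lemma}

\begin{proof}
Set $m_0=1$ and, for $t\geq0$,
\[
\gamma_t=\frac{\epsilon\,\tau(m_t)}{4m_t^2},\qquad m_{t+1}=m_t+\lceil1/\gamma_t\rceil.
\]
We construct partitions $\cP_t$ of $V$ with at most $m_t$ parts, beginning with $\cP_0=\{V\}$. Given $\cP_t$, start with $D=\emptyset$. As long as there are $A\in\cP_t$ and $b\in W$ with $|A[b]\setminus D|>\gamma_t|V|$, declare $A[b]\setminus D$ to be a new part and add its points to $D$. The new parts are disjoint, so this stops after fewer than $1/\gamma_t$ steps. Let $D_t$ be the final value of $D$, and let $\cP_{t+1}$ consist of the new parts and the nonempty sets $A\setminus D_t$ for $A\in\cP_t$. By the stopping rule,
\begin{equation}\label{eq:stop}
|A[b]\setminus D_t|\leq\gamma_t|V|\quad\text{for all } A\in\cP_t\text{ and } b\in W.
\end{equation}
By Lemma \ref{lem:rank}, the rank of the part containing a given point $a$ never increases with $t$, and it drops whenever $a\in D_t$. Hence
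\begin{equation}\label{eq:few}
\text{each point of $V$ lies in $D_t$ for at most $d$ values of $t$.}
\end{equation}

Next we find a stage at which $D_t$ is small compared with a single part. Set $t_0=0$ and $t_{j+1}=t_j+\lceil 4dm_{t_j}/\epsilon\rceil$. Let $I_j=\{t_j,\ldots,t_{j+1}-1\}$ and $E_j=\bigcup_{t\in I_j}D_t$. By \eqref{eq:few}, each point lies in at most $d$ of the sets $E_0,\ldots,E_{2d-1}$, so we may fix $j<2d$ with $|E_j|\leq|V|/2$. Put $p=m_{t_j}$. Then some part of $\cP_{t_j}$ contains a set $S$ disjoint from $E_j$ with $|S|\geq|V|/(2p)$. By \eqref{eq:few} again, we may fix $t\in I_j$ with
\[
|D_t|\leq\frac{d|V|}{|I_j|}\leq\frac{\epsilon|V|}{4p}.
\]
No point of $S$ is moved at any stage in $I_j$, so $S\seq A\setminus D_t$ for some $A\in\cP_t$.

Let $V_1,\ldots,V_m$ list those sets $A\setminus D_t$, for $A\in\cP_t$, that have at least $\epsilon|V|/(4m_t^2)$ points. Since $p\leq m_t$, the one containing $S$ is on the list, and we take it to be $V_1$. Note that $m\leq m_t\leq m_{t_{2d}}$, and the last number depends only on $k$, $\epsilon$, and $\tau$. The set $V_0$ of remaining points satisfies
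\[
|V_0|\leq|D_t|+m_t\cdot\frac{\epsilon|V|}{4m_t^2}\leq\frac{\epsilon|V|}{2p}\leq\epsilon|V_1|.
\]
Finally, if $V_i=A\setminus D_t$, put $h_i=h_A$. The set to be bounded in the lemma is then $A[b]\setminus D_t$. By \eqref{eq:stop}, its size is at most $\gamma_t|V|\leq\tau(m_t)|V_i|\leq\tau(m)|V_i|$.
\end{proof}

\subsection{The main theorem}

We can now prove Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
Suppose $f\colon V\times W\to[0,1]$ is $(k,\delta)$-stable, with $V$ and $W$ finite. Fix $\epsilon>0$ and $\sigma\colon\N\to(0,1)$. Then there are partitions $V=V_0\cup V_1\cup\ldots\cup V_m$ and $W=W_1\cup\ldots\cup W_n$, with $m,n\leq O_{k,\epsilon,\sigma}(1)$ and $|V_0|\leq\epsilon|V_1|$, such that $(V_i,W_j)$ is $(\delta+\epsilon;\sigma(mn))$-homogeneous for every $i\in[m]$ and $j\in[n]$.
\end{theorem}

\begin{proof}
We may assume $\epsilon\leq1$. Apply Lemma \ref{lem:good} with
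\[
\tau(x)=\min\{\sigma(y)^2:y\in[xL^x]\}.
\]
Let $W_1,\ldots,W_n$ be the nonempty fibers of the map $b\mapsto(h_1(b),\ldots,h_m(b))$. Then $n\leq L^m$, so $\gamma=\sigma(mn)$ satisfies $\tau(m)\leq\gamma^2$.

Fix $i\in[m]$ and $j\in[n]$, and let $r$ be the value of $h_i$ on $W_j$. Call $(a,b)\in V_i\times W_j$ \emph{bad} if $|f(a,b)-r|>\delta+\epsilon$. Every $b\in W_j$ lies in at most $\gamma^2|V_i|$ bad pairs, which gives Definition \ref{def:hom}$(i)$. In particular, there are at most $\gamma^2|V_i||W_j|$ bad pairs. So at most $\gamma|V_i|$ points $a\in V_i$ lie in more than $\gamma|W_j|$ bad pairs, which gives Definition \ref{def:hom}$(ii)$ with $s=r$.
\end{proof}

\begin{remark}
The bounds are $m\leq m_{t_{2d}}$ and $n\leq L^m$, where $m_t$ and $t_j$ are given by the recursions in the proof of Lemma \ref{lem:good}. They are effective, though very large.
\end{remark}

\section{Further results}\label{sec:further}

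\subsection{Definability}

The pieces in Theorem \ref{thm:main} can be taken to be Boolean combinations of $O_{k,\epsilon,\sigma}(1)$ sets of the form $\{a:f(a,b)\in J\}$ or $\{b:f(a,b)\in J\}$, with $J$ an interval. For the $V_i$ this is clear from the construction, since each new part is cut out using one such set and fewer than $m_{t_{2d}}$ new parts are created.

For the $W_j$, restrict the minimum defining $\rk(A)$ to tilings in which the set $B$ of each block $\beta$ is an intersection of at most $k-\ell_A(\beta)$ sets of the second form. The tiling obtained by splitting $W$ along a point qualifies, and a tiling that qualifies for $A$ also qualifies for $A'\seq A$. The split in the proof of Lemma \ref{lem:rank}$(b)$ adds one set to the intersection and lowers $\ell$ by at least one. So the proof of the lemma is unaffected. Since $\mathcal T_A$ has at most $d$ blocks, each $W_j$ is now a Boolean combination of at most $mdk$ such sets.

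This differs in form from the supplementary description in \cite[Remark 5.3]{CCP}, which uses only closed intervals and min-max combinations, and which we do not reprove.

\subsection{Keisler measures}

Let $M$ be a metric structure, and let $\varphi(x,y)$ be a $[0,1]$-valued formula. Given $\delta\in(0,1]$, one calls $\varphi$ \emph{$\delta$-stable} if it has no infinite $\delta$-ladder in any model of $\operatorname{Th}(M)$. Let $S_\varphi(M)$ be the compact Hausdorff space of $\varphi$-types over $M$. Each map $p\mapsto\varphi(p,b)$ is continuous, and diameters are measured in the metric $\sup_{b\in M^y}|\varphi(p,b)-\varphi(q,b)|$. The following is \cite[Theorem B]{CCP}.

\begin{theorem}
Suppose $\varphi(x,y)$ is $\delta$-stable, and $\mu$ is a regular Borel probability measure on $S_\varphi(M)$. Then there are countably many pairwise disjoint closed sets $C_i\seq S_\varphi(M)$, each of positive measure and diameter at most $2\delta$, with $\sum_i\mu(C_i)=1$. In particular, $\mu$ is a weighted sum of its localizations to the $C_i$.
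\end{theorem}

\begin{proof}
There are $k$ and $\delta'\in(0,\delta)$ such that $\varphi$ is $(k,\delta')$-stable in every model of $\operatorname{Th}(M)$, since otherwise an ultraproduct would contain an infinite $\delta$-ladder. Types are realized in an elementary extension, so $(p,b)\mapsto\varphi(p,b)$ is $(k,\delta')$-stable on $S_\varphi(M)\times M^y$. Apply Lemma \ref{lem:rank} to this function with $\epsilon=\delta-\delta'$.

Take a maximal family of pairwise disjoint closed sets of positive measure and diameter at most $2\delta$. It is countable. Suppose the complement of its union has positive measure. By regularity, this complement has closed subsets of positive measure; let $A$ be one of least rank. Each set $A[b]=\{p\in A:|\varphi(p,b)-h_A(b)|>\delta\}$ is relatively open in $A$, and it is null by regularity and Lemma \ref{lem:rank}$(b)$. A compact subset of $\bigcup_bA[b]$ is covered by finitely many of these sets, so $\bigcup_bA[b]$ is null as well. Thus $A\setminus\bigcup_bA[b]$ is closed, has positive measure, and has diameter at most $2\delta$. This contradicts maximality.
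\end{proof}

\end{document}
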